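\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title{The threshold of injectivity for\\ ray transforms with non-smooth weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how regular a strictly positive weight $W$ has to be to guarantee injectivity of the weighted ray transform $P_W$ on compactly supported functions. Goncharov and Novikov found a rotation invariant weight of class $C^\alpha$, $\alpha<1/16$, for which injectivity fails, while the known positive results on the H\"older scale require about one derivative. We prove that the critical exponent is $1/2$, and that injectivity holds at this exponent. This applies to general weights in $\R^d$, $d\ge3$, to rotation invariant weights in $\R^d$, $d\ge 2$, and to local injectivity in $\R^2$. For rotation invariant weights we also obtain an exact criterion: a modulus of continuity $\omega$ of logarithmic type near $\delta^{1/2}$ guarantees injectivity if and only if $\int_0^1\delta\,\omega(\delta)^{-4}d\delta=\infty$.
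\end{abstract}

\section{Introduction}

The subject of this article is the injectivity of the weighted ray transform
\begin{align}
&P_Wf(x,\theta)=\int_\R W(x+t\theta,\theta)f(x+t\theta)\,dt,\quad (x,\theta)\in T\Sp^{d-1},\ d\ge2,\\
&T\Sp^{d-1}=\{(x,\theta)\in\R^d\times\Sp^{d-1}:x\theta=0\}.
\end{align}
Throughout, a weight is a function on $\R^d\times\Sp^{d-1}$ such that
\begin{equation}\label{w.pos}
W\text{ is real, bounded and continuous},\qquad W\ge c_0>0 .
\end{equation}
The subscript $0$ in $L^p_0$ and $C_0^\infty$ indicates compact support. Three classical uniqueness theorems hold for weights of finite smoothness.

\paragraph{Injectivity 1} (Finch \cite{F86}). If $d\ge3$ and $W\in C^2$, then $P_W$ has trivial kernel in $L_0^p(\R^d)$, $p>2$.

\paragraph{Injectivity 2} (Markoe and Quinto \cite{MQ85}). If $d=2$, $W\in C^2$ and $p>2$, then $P_W$ annihilates no non-zero $L^p$ function supported in a disc of radius $\delta$. Here $\delta>0$ depends only on $p$, $c_0$ and a bound for the norm of $W$.

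\paragraph{Injectivity 3} (Quinto \cite{Q83}). If $d=2$ and $W\in C^1$ is rotation invariant, then $P_W$ has trivial kernel in $L^2_0(\R^2)$.

\medskip
Ilmavirta \cite{I16} proved injectivity on continuous functions, for $d\ge3$, when $W$ is a H\"older function of $x$ with values in $\mathrm{Lip}(\Sp^{d-1})$. On the usual H\"older scale this covers $C^\alpha$ with $\alpha>1$. De Hoop and Ilmavirta \cite{HI17} treated the Abel equations behind Injectivity 3 for kernels which are Lipschitz near the diagonal.

In the opposite direction, Boman \cite{B93} showed that global injectivity can fail in the plane for $W\in C^\infty$. Goncharov and Novikov \cite[Theorem 1]{GN19} constructed, for every $d\ge2$, a rotation invariant weight $W$ and a non-zero $f\in C_0^\infty(\R^d)$ with $P_Wf\equiv0$, where $W\in C^\alpha$ for all $\alpha<1/16$. They deduced that Injectivity 1--3 all fail in these classes. We know of no earlier result deciding any of the three questions for $1/16<\alpha<1$.

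The present article closes this gap:
\begin{equation}
\text{each of Injectivity 1--3 holds for all weights in }C^\alpha\iff\alpha\ge1/2 .
\end{equation}
For rotation invariant weights, which form the setting of \cite{GN19}, we find the precise borderline; see Theorems~\ref{t1} and \ref{t2}. For example, for the moduli of continuity
\begin{equation}\label{logscale}
\omega(\delta)=\delta^{1/2}\log^\beta(2/\delta),\quad\beta\ge0,
\end{equation}
a rotation invariant counterexample exists if and only if $\beta>1/4$. Without any symmetry and for $d\ge3$ we prove injectivity for all $\beta<1/4$; see Theorem~\ref{t3}. The case $\beta=1/4$ without symmetry remains open.

Our counterexample keeps the oscillating radial layers of \cite{GN18}, \cite{GN19} and the correction formula of \cite{B93}. The new element is a main term of the weight which oscillates rapidly along each ray but slowly from one ray to another. The injectivity proofs combine the freezing of the weight used in \cite{MQ85}, \cite{I16} with exponential conjugation as in Uhlmann and Vasy \cite{UV16}, and with two endpoint estimates proved here. Further credits are given in Remarks~\ref{r.constr} and \ref{r.inj}.

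Section~\ref{s.prelim} fixes the notation. Section~\ref{s.main} contains the results, the construction and the main lemmas. The proofs occupy Sections~\ref{s.t2}--\ref{s.last}.

\section{Some preliminaries}\label{s.prelim}

\paragraph{Notations.} We write
\[
\Omega=\R^d\times\Sp^{d-1},\quad r(x,\theta)=|x-(x\theta)\theta|,\quad \jp z=(1+|z|^2)^{1/2},\quad \log=\log_2,
\]
and $B(x_0,\delta)$ is the open ball. We fix $\eta\in C^\infty(\R)$ with $0\le\eta\le1$, $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. The letters $C,c$ stand for positive constants which may change from line to line.

The norms of $L^2$ and of the Sobolev space $H^s$ are $\|\cdot\|$ and $\|\cdot\|_s$. Let
\[
\cA_0=\{|\xi|\le1\},\qquad \cA_k=\{2^{k-1}<|\xi|\le2^k\},\ k\ge1,
\]
and let $\Delta_k$ be the orthogonal projection onto the functions with spectrum in $\cA_k$. We use the standard facts
\begin{equation}\label{sob}
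\|u\|_s^2\asymp\sum_{k\ge0}2^{2ks}\|\Delta_ku\|^2,\qquad \|\Psi u\|_s\le C\|\Psi\|_{C^1}\|u\|_s,\qquad |s|\le1 .
\end{equation}

\paragraph{Moduli of continuity.} A function $L:[0,\infty)\to[1,\infty)$ is called \emph{admissible} if it is non-decreasing and grows at most polynomially. It defines
\begin{equation}
\omega(\delta)=\delta^{1/2}L\big(\log(1/\delta)\big),\quad 0<\delta\le1 .
\end{equation}
For a function $u$ on a subset of a Euclidean space put
\[
\osc_\delta u=\sup_{|Z-Z'|\le\delta}|u(Z)-u(Z')|,\qquad
\|u\|_{C^\omega}=\sup|u|+\sup_{0<\delta\le1}\frac{\osc_\delta u}{\omega(\delta)} .
\]
The space $C^\omega$ consists of the functions with finite norm. The choice $L\equiv1$ gives $C^{1/2}$, and $L(A)=(1+A)^\beta$ gives \eqref{logscale}. We always have $C^{1/2}\subset C^\omega\subset C^\alpha$ for $\alpha<1/2$.

Suppose that $\Phi$ is $M$-Lipschitz and that the domain of $\Phi$ or of $u$ is convex. Subdividing segments, we get
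\begin{equation}\label{compose}
\osc_\delta(u\circ\Phi)\le\lceil M\rceil\osc_\delta u .
\end{equation}

\paragraph{Rotation invariance.} As in \cite{Q83}, \cite{GN19}, a weight is rotation invariant if
\begin{equation}\label{rot}
W(x,\theta)=U(r(x,\theta),x\theta),\qquad U(r,s)=U(r,-s).
\end{equation}
Then $U(r,s)=W(re_1+se_2,e_2)$, so $W\in C^\omega$ implies $U\in C^\omega$.

\paragraph{Restriction to affine subspaces.} For $f\in L_0^2(\R^d)$ the equation $P_Wf=0$ is understood almost everywhere. It implies
\[
\int_{\R^d} W(x,\theta)f(x)\Psi(x-(x\theta)\theta)\,dx=0,\quad\Psi\in C(\R^d),
\]
for almost all $\theta$, and hence, by continuity, for all $\theta$. So for every direction the weighted integral vanishes on almost every line of that direction. By Fubini's theorem, for every linear subspace $E$ and almost every translate $E'$ of $E$,
\begin{equation}\label{restrict}
f|_{E'}\in L^2_0(E')\quad\text{and}\quad P_Wf=0\text{ on almost every line in }E' .
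\end{equation}

\section{Main results}\label{s.main}

In all statements $L$ is admissible.

\begin{thm}\label{t1}
Let $d\ge2$, $0<\eps\le1/2$, and suppose that
\begin{equation}\label{conv}
\int_0^\infty\frac{dA}{L(A)^4}<\infty,\qquad\text{that is,}\qquad\int_0^1\frac{\delta\,d\delta}{\omega(\delta)^4}<\infty .
\end{equation}
Then $P_Wf\equiv0$ on $T\Sp^{d-1}$ for some rotation invariant weight $W$ and some non-zero radial $f\in C_0^\infty(\R^d)$ supported in $\{|x|\le1\}$. Moreover,
\begin{align}
&\|W-1\|_{C^\omega}\le\eps,\qquad W(x,\theta)=1\text{ for }|x|\ge1,\\
&W\text{ is infinitely smooth outside }\{(x,\theta)\in\Omega:|x|=1,\ x\theta=0\}.
\end{align}
\end{thm}

Condition \eqref{conv} is also necessary.

\begin{thm}\label{t2}
Let $d\ge2$ and $\int_0^\infty L(A)^{-4}dA=\infty$. If $W\in C^\omega(\Omega)$ satisfies \eqref{w.pos} and \eqref{rot}, then $P_W$ is injective on $L_0^2(\R^d)$.
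\end{thm}

The next theorem requires no symmetry.

\begin{thm}\label{t3}
Let $W$ satisfy \eqref{w.pos}.
\begin{itemize}
\item[(i)] Let $d\ge3$, $W\in C^\omega(\Omega)$ and
\begin{equation}\label{div.log}
\int_0^\infty\frac{dA}{\big(L(A)\log(2L(A))\big)^4}=\infty .
\end{equation}
Then $P_W$ is injective on $L^2_0(\R^d)$. In particular, this holds for $W\in C^{1/2}(\Omega)$.
\item[(ii)] Let $d=2$ and $\|W\|_{C^{1/2}}\le N_0$. There is $\delta=\delta(c_0,N_0)>0$ such that $P_W$ is injective on the $L^2$ functions supported in any given closed disc of radius $\delta$.
\end{itemize}
\end{thm}

\begin{cor}\label{c1}
Under the assumptions of Theorem~\ref{t1} there is a weight $W$ with $\|W-1\|_{C^\omega}\le\eps$ and $W=1$ for $|x|\ge1$, such that the kernel of $P_W$ in $C_0^\infty(B(0,\delta))$ is infinite-dimensional for every $\delta>0$.
\end{cor}

For comparison, the weight in \cite[Corollary 1]{GN19} depends on $\delta$, and the weights with infinite-dimensional kernel in \cite[Theorem 2]{GN19} use an unbounded family of balls.

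\begin{cor}\label{c2}
Let $0<\alpha<1$. Each of Injectivity 1, 2, 3 remains true with $C^\alpha$ in place of $C^2$ or $C^1$ if and only if $\alpha\ge1/2$.
\end{cor}

Theorem~\ref{t1} is proved by the construction of Subsection~\ref{ss.constr}. Theorems~\ref{t2} and \ref{t3} are derived from the lemmas of Subsection~\ref{ss.est} in Sections~\ref{s.t2} and \ref{s.t3}. The corollaries are proved in Section~\ref{s.cor}.

\subsection{Construction of $f$ and $W$}\label{ss.constr}

In every dimension we set
\begin{equation}\label{ansatz}
f(x)=F(1-|x|^2),\qquad W(x,\theta)=1+K(v,s),\qquad v=1-r(x,\theta)^2,\quad s=x\theta,
\end{equation}
where $K$ is even in $s$. Since $1-|x|^2=v-s^2$, the identity $P_Wf\equiv0$ means that
\begin{equation}\label{abel}
\int_\R(1+K(v,s))F(v-s^2)\,ds=0\quad\text{for all }v\le1 .
\end{equation}
In this subsection and in Section~\ref{s.l12} the constants $C,c$ depend only on $\eta$ and on the function $\chi$ fixed next.

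\paragraph{Construction of one layer.} Fix a real even $\chi\in C_0^\infty(\R)$ supported in $\{3\le\sigma^2\le4\}$, with $\int\chi(\sigma)e^{-\sigma^2}d\sigma=1$. For real parameters $n,\nu\ge10$ define
\begin{align}
&b(y)=e^y\eta(y)\eta(n-2-y),\qquad \varphi(y)=b(y)\cos\nu y,\\
&\kappa(y)=\eta(y-5)\eta(n-y),\qquad G(y)=\int_\R b(y-\sigma^2)e^{-i\nu\sigma^2}d\sigma,\\
&\cK(y,\sigma)=-2\kappa(y)e^{-y}\chi(\sigma)\re\big(G(y)e^{i\nu\sigma^2}\big),\label{block}\\
&\cR(y)=\int_\R(1+\cK(y,\sigma))\varphi(y-\sigma^2)\,d\sigma .
\end{align}
These functions are smooth, $\supp\varphi\subset[0,n-2]$, and $\cR=0$ for $y\le0$. In addition,
\begin{equation}\label{suppK}
5\le y\le n,\quad 1\le y-\sigma^2\le n-3,\quad b(y-\sigma^2)=e^{y-\sigma^2}\qquad\text{on }\supp\cK .
\end{equation}

\begin{lem}\label{l.block}
We have $|\cK|+|\partial_y\cK|+\nu^{-1}|\partial_\sigma\cK|\le C\nu^{-1/2}$ and
\[
|\cR(y)|+|\cR'(y)|\le
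\begin{cases}
C\nu^{1/2},&0\le y\le6,\\
C\nu^{-10}e^{\min(y,n)},&y\ge6 .
\end{cases}
\]
\end{lem}

\paragraph{Construction of $F$.} By \eqref{conv} and the monotonicity of $L$, the series $\sum2^kL(2^k)^{-4}$ converges. Choose numbers $M_k\ge2$ with $M_k\to\infty$ and $\sum M_k2^kL(2^k)^{-4}<\infty$. Put
\begin{equation}\label{param}
\nu_k=2^{2^{k+1}},\qquad \tau_k=\big(\eps L(2^k)\big)^4,\qquad n_k=(10+M_k)\ln\nu_k .
\end{equation}
Then $\nu_{k+1}=\nu_k^2$ and $\sum n_k/\tau_k<\infty$. Since $L$ tends to infinity at most polynomially, we can fix $k_0$ such that
\begin{equation}\label{k0}
\sum_{k\ge k_0}\frac{n_k}{\tau_k}<1,\qquad \nu_{k_0-1}\ge\eps^{-4},\qquad 1\le\tau_k\le\nu_k\ \text{ for }k\ge k_0 .
\end{equation}
Let $v_k=\sum_{j>k}n_j/\tau_j$ for $k\ge k_0-1$. For $k\ge k_0$ the function $y_k(v)=\tau_k(v-v_k)$ maps $I_k=[v_k,v_{k-1}]$ onto $[0,n_k]$. The amplitudes are defined by
\begin{equation}\label{ampl}
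p_{k_0}=1,\qquad p_{k+1}=\nu_k^{-M_k}p_k,\qquad a_k=e^{-n_k}p_k=\nu_k^{-10}p_{k+1}.
\end{equation}
Let $\varphi_k,\cK_k,\cR_k$ be the functions of one layer with $n=n_k$ and $\nu=\nu_k$. We set
\begin{equation}\label{defF}
F(v)=\sum_{k\ge k_0}a_k\varphi_k(y_k(v)).
\end{equation}
The $k$-th term is supported in $I_k$.

\paragraph{Construction of $K$.} We take $K=K_0+K_1$, where
\begin{align}
&K_0(v,s)=\sum_{k\ge k_0}\cK_k\big(y_k(v),\tau_k^{1/2}s\big),\label{K0}\\
&K_1(v,s)=-\frac{R(v)F(v-s^2)}{H(v)}\ \text{ for }0<v\le1,\qquad K_1(v,s)=0\ \text{ for }v\le0,\label{K1}\\
&R(v)=\int_\R(1+K_0(v,s))F(v-s^2)\,ds,\qquad H(v)=\int_\R F(v-s^2)^2ds .
\end{align}

\begin{lem}\label{l.prop}
We have $F\in C_0^\infty(\R)$ and $H>0$ on $(0,1]$. On the half-plane $\{v\le1\}$ we have $\|K_0\|_{C^\omega}+\|K_1\|_{C^\omega}\le C\eps$.
\end{lem}

Lemmas~\ref{l.block} and \ref{l.prop} are proved in Section~\ref{s.l12}. They imply Theorem~\ref{t1} as follows.

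For $v>0$ the integral in \eqref{abel} equals $R(v)-R(v)=0$, and for $v\le0$ its integrand vanishes. The function $K$ is even in $s$. By \eqref{suppK} and \eqref{K1} it vanishes for $v-s^2\le0$, so $W=1$ for $|x|\ge1$. Since $K$ is smooth for $v>0$, and $v,s$ are polynomials in $(x,\theta)$, the weight is smooth wherever $r(x,\theta)<1$ or $|x|>1$. This leaves only the set where $|x|=1$ and $x\theta=0$.

Finally, $(x,\theta)\mapsto(v,s)$ is Lipschitz on $\{|x|\le2\}$. Hence \eqref{compose} gives $\|W-1\|_{C^\omega}\le C\eps$. Replacing $\eps$ by $\eps/C$ completes the proof of Theorem~\ref{t1}.

\begin{rem}\label{r.constr}
Formula \eqref{K1} is a version of Boman's correction \cite{B93}, on which \cite{GN18}, \cite{GN19} are also based. Here it only removes a very small remainder. The main cancellation comes from \eqref{block}, whose phase does not depend on the ray. A layer whose amplitude grows at rate $\tau$ costs $O(\tau^{1/4})$ in the $C^{1/2}$ seminorm, which explains the fourth power in \eqref{conv}. Reaching zero within a finite distance by passing to higher and higher frequencies is the mechanism of Pli\'s's counterexample to unique continuation \cite{P63}.
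\end{rem}

\subsection{Estimates leading to injectivity}\label{ss.est}

For $\tau\ge2$ and integers $j\ge0$ put
\begin{equation}\label{epsj}
\eps_j=\eps_j(\tau)=\tau^{-1/4}L(j+\log\tau),\qquad\text{so that}\qquad\omega(2^{-j}\tau^{-1/2})\le\eps_j2^{-j/2}.
\end{equation}
After normalization and rescaling, our weights become complex-valued functions $w(Z)$ of $Z=(z,\psi)\in\R^l\times\R$ with the following property:
\begin{equation}\label{H}
w(0,\psi)=1,\qquad |w(Z)-w(Z')|\le N\eps_j2^{-j/2}e^{|z|^2/4}\quad\text{if }|Z-Z'|\le2^{-j},\ j\ge0 .
\end{equation}
In Lemmas~\ref{l.abel} and \ref{l.plane}, $J\ge0$ is an arbitrary integer and $C$ depends only on $N$ and $L$.

\begin{lem}\label{l.abel}
Let $w$ satisfy \eqref{H} with $l=1$, let $g\in L^2(\R)$, and suppose that
\[
\int_\R w(z,\psi)e^{-z^2}g(\psi-z^2)\,dz=0\quad\text{for almost all }\psi .
\]
Then $\|g\|_{-1/4}\le C\eps_J\|g\|_{-1/4}+C2^{-J/10}\|g\|_{-1/8}$.
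\end{lem}

\begin{lem}\label{l.plane}
Let $w$ satisfy \eqref{H} with $l=2$ and have period $2\pi\tau^{1/2}$ in $\psi$. Let $u_0\in L^2_0(\R^2)$ and $u=e^{|z|^2/2}u_0$. Suppose that, for almost all $\phi$, the function $w(\cdot,\tau^{1/2}\phi)u_0$ has zero integral over almost all lines with direction $\theta(\phi)=(\cos\phi,\sin\phi)$. Then
\begin{equation}\label{plane}
\|u_0\|_{-1/4}\le C\eps_J(\log\tau)\|u\|_{-1/4}+C2^{-J/10}\|u\|_{-1/8}.
\end{equation}
\end{lem}

\begin{lem}\label{l.osg}
Let $F\in L^2(\R^l\times\R)$, $l\in\{0,2\}$, satisfy $F(y,v)=0$ for $v<0$, and put
\begin{equation}\label{gtau}
g_\tau(y,v)=e^{-v}F(\tau^{-1/2}y,\tau^{-1}v).
\end{equation}
Let $\iota\in\{0,1\}$. Suppose that, with a fixed $C$, for all large $\tau$ and all integers $J\ge0$,
\begin{equation}\label{apriori}
\|g_\tau\|_{-1/4}\le C\eps_J(\log\tau)^\iota\|g_\tau\|_{-1/4}+C2^{-J/10}\|g_\tau\|_{-1/8}.
\end{equation}
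If $M=L\,(\log(2L))^\iota$ satisfies $\int_0^\infty M(A)^{-4}dA=\infty$, then $F=0$.
\end{lem}

\begin{lem}\label{l.slice}
For $\beta\in\{1/2,1\}$, $s\in\{-1/4,-1/8\}$ and $g\in L^2(\R^2\times\R)$,
\[
\int_{\R^2\times\R}\big\|e^{-\beta|z|^2}g(a+z,h-|z|^2)\big\|^2_{H^s(\R^2_z)}\,da\,dh\asymp\|g\|_s^2 .
\]
\end{lem}

Lemmas~\ref{l.abel} and \ref{l.plane} are proved in Section~\ref{s.l34}, and Lemmas~\ref{l.osg} and \ref{l.slice} in Section~\ref{s.last}.

\begin{rem}\label{r.inj}
The reduction by circular harmonics in Section~\ref{s.t2} follows \cite{C63}, \cite{Q83}. The use of plane sections in Section~\ref{s.t3} goes back to \cite{F86}. The exponential factor in \eqref{gtau} produces a Gaussian along the rays, as in \cite{UV16}. The frequency splitting in Section~\ref{s.l34} is that of Bony's paraproducts \cite{Bo81}; related symbol smoothing is applied to X-ray transforms with non-smooth metrics in \cite{KMS26}. Conditions of Osgood type are known to govern backward uniqueness for parabolic equations \cite{DP05}, and Theorems~\ref{t1} and \ref{t2} are an analogue of this for ray transforms.
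\end{rem}

\section{Proof of Theorem~\ref{t2}}\label{s.t2}

Let $f\in L_0^2(\R^d)$ and $P_Wf=0$. After a dilation, $\supp f\subset\{|x|\le1\}$. For $S\in O(d)$ put
\[
f_S(\rho,\phi)=f\big(\rho S(e_1\cos\phi+e_2\sin\phi)\big).
\]
The map $(S,r)\mapsto(rSe_1,Se_2)$ takes the measure $r^{d-2}dS\,dr$ to a multiple of the standard measure on $T\Sp^{d-1}$. By Fubini's theorem and the invariance of Haar measure, for almost all $S$ we have $\iint|f_S|^2\rho^{d-1}d\rho\,d\phi<\infty$ and
\[
\int_\R U(r,s)f_S\big(\sqrt{r^2+s^2},\,\phi+\arctan(s/r)\big)\,ds=0\quad\text{for almost all }r>0\text{ and }\phi .
\]
Fix such an $S$ and an integer $\ell$, and put $f_\ell(\rho)=\int_0^{2\pi}f_S(\rho,\phi)e^{-i\ell\phi}d\phi$. It suffices to prove that $f_\ell=0$. Integration in $\phi$ gives
\begin{equation}\label{mode}
\int_\R U(r,s)e^{i\ell\arctan(s/r)}f_\ell\big(\sqrt{r^2+s^2}\big)\,ds=0\quad\text{for almost all }r>0 .
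\end{equation}

The function $F(v)=e^{-dv/2}f_\ell(e^{-v})$ belongs to $L^2(\R)$ and vanishes for $v<0$. Let
\[
q(t)=t\,\big((e^{2t^2}-1)/t^2\big)^{1/2}.
\]
This is a smooth increasing bijection of $\R$ with $q'(0)=\sqrt2$ and $|q|+|q'|+|q''|\le Ce^{2t^2}$. In \eqref{mode} substitute $r=e^{-v}$ and $s=rq(t)$, so that $\sqrt{r^2+s^2}=e^{-(v-t^2)}$. For almost all $v\in\R$ we obtain
\begin{align}
&\int_\R w_0(t,v)F(v-t^2)\,dt=0,\label{volterra}\\
&w_0(t,v)=\frac{U(r,rq(t))\,q'(t)}{U(r,0)\,q'(0)}\exp\Big(i\ell\arctan q(t)-\frac d2t^2\Big),\qquad r=e^{-\max(v,0)}.\nonumber
\end{align}
We may use $\max(v,0)$ here because the integrand in \eqref{volterra} vanishes for $v<0$.

Clearly $w_0(0,v)=1$. On the unit disc centred at $(t,v)$, the map $(t,v)\mapsto(r,rq(t))$ and the smooth factors of $w_0$ are bounded and Lipschitz with constants at most $Ce^{Ct^2}$. Using \eqref{compose}, $U\ge c_0$ and $\delta\le\omega(\delta)$, we find
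\[
|w_0(t,v)-w_0(t',v')|\le C_0e^{C_0t^2}\omega(\delta)\quad\text{if }|(t,v)-(t',v')|\le\delta\le1 .
\]
By \eqref{epsj}, for $\tau\ge\max(2,4C_0)$ the function $w(z,\psi)=w_0(\tau^{-1/2}z,\tau^{-1}\psi)$ satisfies \eqref{H} with $N=C_0$.

With $t=\tau^{-1/2}z$ and $v=\psi/\tau$, equation \eqref{volterra} becomes the equation of Lemma~\ref{l.abel} for $g_\tau(\psi)=e^{-\psi}F(\psi/\tau)$. Thus \eqref{apriori} holds with $\iota=0$, and Lemma~\ref{l.osg} gives $F=0$. Theorem~\ref{t2} is proved.

\section{Proof of Theorem~\ref{t3}}\label{s.t3}

\subsection{Proof for $d\ge3$}

By \eqref{restrict} it is enough to consider $d=3$. Let $f\in L_0^2(\R^3)$ and $P_Wf=0$. Put
\[
F(y,v)=f(y,v+|y|^2),\qquad y\in\R^2,\ v\in\R .
\]
After translating $f$ and $W$ in the third coordinate, we may assume that $\supp F\subset\{|y|\le R_0,\ v\ge0\}$ for some $R_0$. Define $g_\tau$ by \eqref{gtau}.

For $(a,h)\in\R^2\times\R$ consider the plane with the affine parametrization
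\[
X(z)=\big(\tau^{-1/2}(a+z),\ \tau^{-1}(h+|a|^2+2az)\big),\quad z\in\R^2 .
\]
On this plane $v=\tau^{-1}(h-|z|^2)$. Therefore the functions $u_0(z)=e^{-h}f(X(z))$ and $u=e^{|z|^2/2}u_0$ are
\begin{equation}\label{u0u}
u_0(z)=e^{-|z|^2}g_\tau(a+z,h-|z|^2),\qquad u(z)=e^{-|z|^2/2}g_\tau(a+z,h-|z|^2).
\end{equation}
We claim that they satisfy \eqref{plane} for almost all $(a,h)$, with $C$ independent of $a,h,\tau,J$.

First let $|a|\le(R_0+1)\tau^{1/2}$. The map $X$ takes lines with direction $\theta(\phi)$ to lines with direction $\Theta(\phi)$, the unit vector along $(\theta(\phi),2\tau^{-1/2}a\theta(\phi))$. On each line it changes arc length by a constant factor. Put
\[
w(z,\psi)=\frac{W(X(z),\Theta(\tau^{-1/2}\psi))}{W(X(0),\Theta(\tau^{-1/2}\psi))}.
\]
The arguments of $W$ are Lipschitz in $(z,\psi)$ with constant $C\tau^{-1/2}$. By \eqref{compose}, \eqref{epsj} and $W\ge c_0$, property \eqref{H} holds with $N$ depending only on $W$ and $R_0$. For fixed $a$ the planes are parallel. So by \eqref{restrict}, Lemma~\ref{l.plane} applies for almost all $h$.

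Now let $|a|>(R_0+1)\tau^{1/2}$. Then $u$ vanishes for $|z|\le\tau^{1/2}$. Hence $u_0=\Psi u$, where
\[
\Psi(z)=e^{-|z|^2/2}\eta(|z|-\tau^{1/2}+1),\qquad\|\Psi\|_{C^1}\le C\tau^{-1/4}\le C\eps_J .
\]
In this case \eqref{plane} follows from \eqref{sob}. This proves the claim.

Take the $L^2(da\,dh)$ norm of \eqref{plane}. By \eqref{u0u} and Lemma~\ref{l.slice}, the result is \eqref{apriori} with $\iota=1$. Lemma~\ref{l.osg} and \eqref{div.log} give $F=0$, which proves (i).

\subsection{Proof for $d=2$}

Let $f\in L^2$ be supported in $\{|x-x_0|\le\delta\}$, $\delta\le1/2$, and let $P_Wf=0$. Take $L\equiv1$, $\tau=\delta^{-2}$ and
\[
u_0(z)=f(x_0+\delta z),\qquad w(z,\psi)=\frac{W(x_0+\delta z,\theta(\delta\psi))}{W(x_0,\theta(\delta\psi))}.
\]
Then \eqref{H} holds with $\eps_j=\delta^{1/2}$ and $N=N(c_0,N_0)$. Since $u_0$ is supported in the closed unit disc, \eqref{sob} gives $\|u\|_{-1/4}\le C\|u_0\|_{-1/4}$. Letting $J\to\infty$ in \eqref{plane}, we get
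\[
\|u_0\|_{-1/4}\le C(c_0,N_0)\,\delta^{1/2}\log(1/\delta)\,\|u_0\|_{-1/4}.
\]
For small $\delta$ this forces $u_0=0$. Theorem~\ref{t3} is proved.

\section{Proofs of Corollaries~\ref{c1} and \ref{c2}}\label{s.cor}

\subsection{Proof of Corollary~\ref{c1}}

Choose balls $B(x_i,\delta_i)$, $i\ge1$, with disjoint closures, the $i$-th closure being contained in $B(0,2^{-i})$. Apply Theorem~\ref{t1} and replace $x$ by $(x-x_i)/\delta_i$. This change of variables increases the $C^\omega$ norm by a factor of at most $1+\lceil1/\delta_i\rceil$, and the norm in Theorem~\ref{t1} may be taken as small as we wish. We thus obtain weights $W_i$ and non-zero $f_i\in C_0^\infty(\R^d)$ such that
\[
P_{W_i}f_i\equiv0,\qquad\|W_i-1\|_{C^\omega}\le2^{-i}\eps,
\]
where $f_i$ and $W_i-1$ vanish for $x\notin B(x_i,\delta_i)$.

Put $W=1+\sum_i(W_i-1)$. Then $W=W_i$ for $x\in\supp f_i$, so $P_Wf_i\equiv0$ for all $i$. The $f_i$ are linearly independent, and all but finitely many of them belong to any given $C_0^\infty(B(0,\delta))$.

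\subsection{Proof of Corollary~\ref{c2}}

For $\alpha\ge1/2$ use Theorems~\ref{t2} and \ref{t3} with $L\equiv1$. For $\alpha<1/2$ take $L(A)=1+A$, so that \eqref{conv} holds and $C^\omega\subset C^\alpha$. Theorem~\ref{t1} disproves Injectivity 1 and 3 in this class, and Corollary~\ref{c1} disproves Injectivity 2.

\section{Proofs of Lemmas~\ref{l.block} and \ref{l.prop}}\label{s.l12}

\subsection{Proof of Lemma~\ref{l.block}}

We have $|b^{(i)}(y)|\le C_ie^y$, and $|\int_0^\sigma e^{-i\nu t^2}dt|\le C\nu^{-1/2}$ for all $\sigma$. One integration by parts in $\sigma$ gives
\begin{equation}\label{G1}
|G(y)|+|G'(y)|\le C\nu^{-1/2}\int_{-\infty}^y\big(|b'(t)|+|b''(t)|\big)dt\le C\nu^{-1/2}e^{\min(y,n)} .
\end{equation}
Together with \eqref{block}, this proves the bounds on $\cK$.

For $y\ge n-1$ write $G(y)=\int_0^\infty b(y-t)t^{-1/2}e^{-i\nu t}dt$. The amplitude is smooth and compactly supported in $\{t\ge1\}$. Eleven integrations by parts give
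\begin{equation}\label{G2}
|G(y)|+|G'(y)|\le C\nu^{-11}e^n,\quad y\ge n-1 .
\end{equation}
Similarly, since $\chi$ vanishes near $0$, the number $\gamma=\int\chi(\sigma)e^{-\sigma^2}e^{-2i\nu\sigma^2}d\sigma$ satisfies $|\gamma|\le C\nu^{-11}$.

We have $\int\varphi(y-\sigma^2)d\sigma=\re(e^{i\nu y}G(y))$. By \eqref{suppK} and the normalization of $\chi$,
\begin{align*}
\int\cK(y,\sigma)\varphi(y-\sigma^2)\,d\sigma
&=-\kappa\re\Big(e^{i\nu y}\int\chi(\sigma)e^{-\sigma^2}\big(Ge^{i\nu\sigma^2}+\overline Ge^{-i\nu\sigma^2}\big)e^{-i\nu\sigma^2}d\sigma\Big)\\
&=-\kappa\re\big(e^{i\nu y}(G+\gamma\overline G)\big).
\end{align*}
Consequently,
\[
\cR(y)=\re\Big(e^{i\nu y}\big((1-\kappa)G-\gamma\kappa\overline G\big)\Big).
\]
For $y\le6$ the required bound follows from \eqref{G1}. On $[6,n-1]$ we have $\kappa=1$, and we use \eqref{G1} and the bound on $\gamma$. For $y\ge n-1$ we use \eqref{G2}. Lemma~\ref{l.block} is proved.

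\subsection{Proof of Lemma~\ref{l.prop}}

\paragraph{Smoothness of $F$.} By \eqref{k0} and \eqref{ampl}, the $k$-th term of \eqref{defF} has $C^i$ norm at most $C_ip_k\nu_k^{2i}$. For $k>k_0$ we have $p_k\le\nu_k^{-M_{k-1}/2}$. As $M_k\to\infty$, the series converges in every $C^i(\R)$.

\paragraph{Estimate of $K_0$.} Denote the $k$-th term of \eqref{K0} by $K_{0,k}$. Lemma~\ref{l.block} and $\tau_k\le\nu_k$ give $|K_{0,k}|\le C\nu_k^{-1/2}\le C\eps$ and
\[
\osc_\delta K_{0,k}\le C\min\big(\nu_k^{-1/2},\ (\tau_k\nu_k)^{1/2}\delta\big).
\]
If $\delta\le\nu_k^{-1/2}$, then $\log(1/\delta)\ge2^k$. Bounding the minimum by the geometric mean, we get
\[
\osc_\delta K_{0,k}\le C\tau_k^{1/4}\delta^{1/2}=C\eps L(2^k)\delta^{1/2}\le C\eps\,\omega(\delta).
\]
If $\nu_k^{-1/2}\le\delta\le1$, then $\nu_k^{-1/2}\le\nu_k^{-1/4}\delta^{1/2}\le\eps\,\omega(\delta)$ by \eqref{k0}.

At each point at most one term of \eqref{K0} is non-zero. Hence $\osc_\delta K_0\le2\sup_k\osc_\delta K_{0,k}$, and $\|K_0\|_{C^\omega}\le C\eps$.

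\paragraph{Estimate of $K_1$.} Put $I_{k_0-1}=[v_{k_0-1},1]$, so that the intervals $I_k$, $k\ge k_0-1$, cover $(0,1]$. Fix $v\in I_k$ and let
\[
\mu=\max\big(p_{k+1},\ a_ke^{y_k(v)}\big).
\]
For $k=k_0-1$ all terms referring to the $k$-th layer are omitted, here and below. We prove that
\begin{align}
&|R(v)|+|R'(v)|\le C\nu_k^{-9}\mu,\label{e.R}\\
&|F(t)|\le\mu\quad\text{and}\quad|F'(t)|\le C\nu_k^4\mu\quad\text{for }t\le v,\label{e.F}\\
&H(v)\ge c\,\nu_k^{-2}\mu^2,\qquad|H'(v)|\le C\nu_k^4\mu^2 .\label{e.H}
\end{align}

By \eqref{suppK}, on the support of $K_{0,j}$ the point $v-s^2$ lies inside $I_j$. Therefore
\[
R(v)=\sum_{j\ge k_0}a_j\tau_j^{-1/2}\cR_j(y_j(v)).
\]
We bound each term and its derivative by Lemma~\ref{l.block}, using $1\le\tau_j\le\nu_j$. The terms with $j<k$ vanish. For $j=k$ the bound is $C\nu_ka_k=C\nu_k^{-9}p_{k+1}$ if $y_k(v)\le6$, and $C\nu_k^{-9}a_ke^{y_k(v)}$ otherwise. For $j>k$ we have $y_j(v)\ge n_j$, and the bound is $C\nu_j^{-9}p_j\le C\nu_j^{-9}p_{k+1}$. Summation gives \eqref{e.R}.

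The first bound in \eqref{e.F} follows from $0\le b(y)\le e^y$. On $I_j$, $j>k$, we have $|F'|\le C\nu_j^2p_j$. The sequence $\nu_j^2p_j$ is non-increasing, because $M_j\ge2$. So this is at most $C\nu_{k+1}^2p_{k+1}\le C\nu_k^4\mu$. On $[v_k,v]$ we have $|F'|\le C\nu_k^2\mu$. This proves \eqref{e.F}. The bound on $H'$ follows, since $F(v-s^2)=0$ for $|s|\ge1$.

For the lower bound on $H$, note that
\[
H(v)=\int_0^vF(t)^2(v-t)^{-1/2}dt\ge\int_0^vF(t)^2dt,
\]
and that $\int_{y-4}^{y-3}\varphi_j(t)^2dt\ge ce^{2y}$ for $5\le y\le n_j$. Hence the layer $k+1$ contributes at least $c\,p_{k+1}^2/\tau_{k+1}$. If $\mu>p_{k+1}$, then $y_k(v)>10\ln\nu_k>5$, and the layer $k$ contributes at least $c\mu^2/\tau_k$. Since $\tau_k,\tau_{k+1}\le\nu_k^2$, we obtain \eqref{e.H}.

Now \eqref{K1} and \eqref{e.R}--\eqref{e.H} give, for $v\in I_k$,
\[
|K_1|+|\nabla K_1|\le C\nu_k^{-9}\big(\nu_k^2+\nu_k^6+\nu_k^8\big)\le C\nu_k^{-1}.
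\]
The right-hand side is at most $C\eps$ and tends to $0$ as $v\to+0$. So $K_1$ is Lipschitz on $\{v\le1\}$ with norm at most $C\eps$. Since $\delta\le\omega(\delta)$, Lemma~\ref{l.prop} is proved.

\section{Proofs of Lemmas~\ref{l.abel} and \ref{l.plane}}\label{s.l34}

In this section constants depend only on $N$ and $L$. For indices $m,k\ge0$ we write $n=\max(m,k)$.

\subsection{Two auxiliary lemmas}

\begin{lem}\label{l.dec}
Let $w$ satisfy \eqref{H}, and let $V=(w-1)e^{-\beta|z|^2}$ with $\beta\in\{1/2,1\}$. Then $|V|\le C\eps_0\jp z^{-2}$. There are smooth functions $V_j$, $j\ge0$, with spectrum in the ball of radius $2^j$ in each of the variables $z$ and $\psi$, such that $V^{(j)}=V_0+\dots+V_j$ satisfies
\begin{equation}\label{dec}
|V-V^{(j)}|+|V_j|+2^{-j}|\nabla V_j|\le C\eps_j2^{-j/2}\jp z^{-2}.
\end{equation}
If $w$ is periodic in $\psi$, then the $V_j$ have the same period.
\end{lem}

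\begin{proof}
Going from $(0,\psi)$ to $(z,\psi)$ in steps of length at most $1$, we get $|w-1|\le N\eps_0(1+|z|)e^{|z|^2/4}$. This gives the bound on $V$. Together with \eqref{H} it also gives
\[
|V(Z)-V(Z')|\le C\eps_j2^{-j/2}\jp z^{-2}\quad\text{for }|Z-Z'|\le2^{-j}.
\]
Subdividing a segment and using $\jp{z'}^{-2}\le2\jp z^{-2}\jp{z-z'}^2$, we obtain, for all $Y\in\R^{l+1}$,
\begin{equation}\label{incr}
|V(Z-2^{-j}Y)-V(Z)|\le C\eps_j2^{-j/2}\jp z^{-2}(1+|Y|)^3 .
\end{equation}
Fix a Schwartz function $\rho$ on $\R^{l+1}$ with $\int\rho=1$ and spectrum in the unit ball. Put
\[
V^{(j)}(Z)=\int\rho(Y)V(Z-2^{-j}Y)\,dY,\qquad V_0=V^{(0)},\qquad V_j=V^{(j)}-V^{(j-1)} .
\]
The functions $V^{(j)}-V$ and $2^{-j}\nabla V^{(j)}$ are the integrals of $V(Z-2^{-j}Y)-V(Z)$ against $\rho$ and $\nabla\rho$, respectively. Hence \eqref{dec} follows from \eqref{incr} and the monotonicity of $\eps_j$.
\end{proof}

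\begin{lem}\label{l.sum}
Let $u_0,u\in L^2$, $\iota\in\{0,1\}$ and $E_j=\eps_j(\log\tau)^\iota$. Suppose that
\begin{equation}\label{matrix}
\|\Delta_mu_0\|\le C\sum_{k\ge0}E_n2^{(m-n)/2}\|\Delta_ku\|,\quad m\ge0 .
\end{equation}
Then $\|u_0\|_{-1/4}\le CE_J\|u\|_{-1/4}+C2^{-J/10}\|u\|_{-1/8}$ for every $J\ge0$.
\end{lem}

\begin{proof}
We have
\[
2^{-m/4}2^{(m-n)/2}=2^{-|m-k|/4}\,2^{-k/4}\le2^{-n/8}\,2^{-|m-k|/8}\,2^{-k/8}.
\]
Since $L$ grows at most polynomially, $E_n\le C(1+n)^C$ uniformly in $\tau\ge2$. Thus $E_n2^{-n/8}\le C2^{-J/10}$ for $n>J$, while $E_n\le E_J$ for $n\le J$. It follows that
\[
2^{-m/4}\|\Delta_mu_0\|\le C\sum_k2^{-|m-k|/8}\big(E_J2^{-k/4}+2^{-J/10}2^{-k/8}\big)\|\Delta_ku\| .
\]
Young's inequality for sequences and \eqref{sob} finish the proof.
\end{proof}

We shall also use that
\begin{equation}\label{sep}
\operatorname{dist}(\cA_m,\cA_k)\ge2^{n-2}\quad\text{if }|m-k|\ge2 .
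\end{equation}

\subsection{Proof of Lemma~\ref{l.abel}}

Apply Lemma~\ref{l.dec} with $\beta=1$, and write $T_Yg(\psi)=\int Y(z,\psi)g(\psi-z^2)\,dz$. For $Y=e^{-z^2}$ this operator is the Fourier multiplier $\sqrt\pi\,(1+i\zeta)^{-1/2}$. So the equation for $g$ implies
\begin{equation}\label{a.main}
\|\Delta_mg\|\le C2^{m/2}\|\Delta_mT_Vg\| .
\end{equation}
By Minkowski's inequality,
\begin{equation}\label{a.crude}
\|T_Yg\|\le\|g\|\int\sup_\psi|Y(z,\psi)|\,dz .
\end{equation}
In view of \eqref{a.main} and Lemma~\ref{l.sum} with $\iota=0$, it suffices to prove that
\begin{equation}\label{a.goal}
\|\Delta_mT_V\Delta_kg\|\le C\eps_n2^{-n/2}\|\Delta_kg\| .
\end{equation}

For $n\le2$ this follows from \eqref{a.crude}. Let $n\ge3$. By \eqref{dec} and \eqref{a.crude}, the contribution of $V-V^{(n-3)}$ satisfies \eqref{a.goal}. The spectrum of $T_{V^{(n-3)}}\Delta_kg$ lies within distance $2^{n-3}$ of $\cA_k$. By \eqref{sep}, it remains to estimate the terms $T_{V_j}\Delta_kg$ with $j\le n-3$ when $|m-k|\le1$. In this case $j\le k-2$.

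Let $g_1$ be the primitive of $\Delta_kg$ with spectrum in $\cA_k$. It is bounded, and $\|g_1\|\le2^{1-k}\|\Delta_kg\|$. Split the integral defining $T_{V_j}\Delta_kg$ at $|z|=\sigma$, where $0<\sigma\le1$. On $|z|>\sigma$ integrate by parts, using
\[
(\Delta_kg)(\psi-z^2)=-\frac1{2z}\,\partial_z\big(g_1(\psi-z^2)\big).
\]
By \eqref{dec} and \eqref{a.crude}, including the boundary terms at $z=\pm\sigma$, we obtain
\[
\|T_{V_j}\Delta_kg\|\le C\eps_j2^{-j/2}\Big(\sigma+\frac{2^{-k}}\sigma+2^{j-k}\log\frac2\sigma\Big)\|\Delta_kg\| .
\]
With $\sigma=\max(2^{-k/2},2^{j-k})$ this is at most
\[
C\eps_n2^{-k/2}\big(2^{-j/2}+(1+k-j)2^{(j-k)/2}\big)\|\Delta_kg\| .
\]
The sum of the brackets over $0\le j\le k$ is bounded independently of $k$. This proves \eqref{a.goal} and Lemma~\ref{l.abel}.

\subsection{Proof of Lemma~\ref{l.plane}}

Apply Lemma~\ref{l.dec} with $\beta=1/2$. Setting $\psi=\tau^{1/2}\phi$, we regard $V$ and $V_j$ as functions of $(z,\phi)$ which are $2\pi$-periodic in $\phi$. Then
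\begin{equation}\label{dphi}
|\partial_\phi V_j|\le C\tau^{1/2}\eps_j2^{j/2}\jp z^{-2}.
\end{equation}
For $g\in L^2(\R^2)$ and a continuous periodic $Y$ with $|Y(z,\phi)|\le D\jp z^{-2}$, put
\[
Q_Yg(\xi)=\int_{\R^2}e^{-iz\xi}\,Y(z,\phi)g(z)\,dz,\qquad\xi=\sigma\,\theta(\phi+\pi/2),\quad\sigma>0 .
\]
For fixed $\phi$ this is the one-dimensional Fourier transform of the integrals of $Yg$ over the lines with direction $\theta(\phi)$. Since $wu_0=u_0+Vu$, the hypothesis of the lemma gives
\begin{equation}\label{p.main}
\widehat{u_0}=-Q_Vu\quad\text{almost everywhere}.
\end{equation}

For an arc $I$ let $\Gamma_I$ be the sector of those $\xi$ for which $\phi\in I$. We need two estimates:
\begin{align}
&\|Q_Yg\|^2_{L^2(\cA_m\cap\Gamma_I)}\le CD^2\,2^m|I|\,\|g\|^2,\label{p.1}\\
&\|Q_{V_j}g\|^2_{L^2(\Gamma_I)}\le C\eps_j^2\big(2^{-j}+\tau^{1/2}|I|\big)\|g\|^2 .\label{p.2}
\end{align}
Plancherel's theorem in $\sigma$ and the Cauchy--Schwarz inequality on each line give $\int_0^\infty|Q_Yg|^2d\sigma\le CD^2\|g\|^2$ for every $\phi$. Since $d\xi=\sigma\,d\sigma\,d\phi$, this proves \eqref{p.1}.

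For \eqref{p.2}, let $\Phi(\xi,\phi)$ be the Fourier transform of $V_j(\cdot,\phi)g$, with $\xi$ and $\phi$ now independent. For $\xi\in\Gamma_I$ we have
\[
|Q_{V_j}g(\xi)|^2\le\sup_{\phi\in I}|\Phi(\xi,\phi)|^2\le\frac1{|I|}\int_I|\Phi|^2d\phi+2\int_I|\Phi|\,|\partial_\phi\Phi|\,d\phi .
\]
Integrate the right-hand side over $\xi\in\R^2$. The Cauchy--Schwarz inequality, Plancherel's theorem, \eqref{dec} and \eqref{dphi} then give \eqref{p.2}.

In view of \eqref{p.main} and Lemma~\ref{l.sum} with $\iota=1$, it suffices to prove that
\begin{equation}\label{p.goal}
\|Q_V\Delta_ku\|_{L^2(\cA_m)}\le C\eps_n(\log\tau)\,2^{(m-n)/2}\|\Delta_ku\| .
\end{equation}
Estimate \eqref{p.1}, with $I$ the whole circle, settles the case $n\le2$. For $n\ge3$ it also settles the contribution of $V-V^{(n-3)}$. The value $Q_{V_j}g(\xi)$ depends only on the restriction of $\widehat g$ to the disc of radius $2^j$ centred at $\xi$. By \eqref{sep}, it remains to estimate the terms $Q_{V_j}\Delta_ku$ with $j\le n-3$ when $|m-k|\le1$. In this case $j\le m-2$.

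Divide the circle into $2^{m-j}$ equal arcs $I$. Let $g_I$ be the orthogonal projection of $\Delta_ku$ onto the frequencies within distance $2^j$ of $\cA_m\cap\Gamma_I$. Then $Q_{V_j}\Delta_ku=Q_{V_j}g_I$ on $\cA_m\cap\Gamma_I$. Moving a point of $\cA_m$ by at most $2^j$ changes its argument by at most $\pi2^{j-m}$. So these frequency sets have bounded overlap, and $\sum_I\|g_I\|^2\le C\|\Delta_ku\|^2$. Applying \eqref{p.1} and \eqref{p.2} to each $g_I$, we get
\[
\|Q_{V_j}\Delta_ku\|_{L^2(\cA_m)}\le C\eps_j\min\big(1,\ 2^{-j/2}+\tau^{1/4}2^{(j-m)/2}\big)\|\Delta_ku\| .
\]
For $j\le m-\frac12\log\tau$ use the second entry of the minimum, whose sum over these $j$ is bounded. For the remaining $O(\log\tau)$ indices use the first entry. This proves \eqref{p.goal} and Lemma~\ref{l.plane}.

\section{Proofs of Lemmas~\ref{l.osg} and \ref{l.slice}}\label{s.last}

\subsection{Proof of Lemma~\ref{l.osg}}

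Suppose that $F\ne0$, and normalize $\|F\|=1$. Then $\cN(\tau)=\|e^{-\tau v}F\|_{-1/4}$ satisfies $0<\cN(\tau)\le1$ for $\tau\ge0$.

Let $A\ge0$ and $\tau\ge C_1M(A)^4$, where $C_1\ge e^4$ is a large constant. The function $\tau^{-1/4}(\log\tau)^\iota$ decreases for $\tau\ge e^4$, and $M\le(2L)^2$. Therefore
\[
L(A)\,\tau^{-1/4}(\log\tau)^\iota\le C_1^{-1/4}(8+\log C_1).
\]
If $A\ge\log\tau$, take $J=\lfloor A-\log\tau\rfloor$, so that $\eps_J\le\tau^{-1/4}L(A)$. For $C_1$ large enough, the first term on the right of \eqref{apriori} can be absorbed in the left-hand side. We get
\[
\|g_\tau\|_{-1/4}\le C\tau^{1/10}2^{-A/10}\|g_\tau\|_{-1/8}.
\]
For $A<\log\tau$ this inequality is trivial.

The function $g_\tau$ is a dilate of $e^{-\tau v}F$. Taking Fourier transforms, we see that for $s\le0$
\[
\|e^{-\tau v}F\|_s\le\tau^{-(l+2)/4}\|g_\tau\|_s\le\tau^{|s|}\|e^{-\tau v}F\|_s .
\]
Hence
\begin{equation}\label{o.1}
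\cN(\tau)\le C\tau\,2^{-A/10}\|e^{-\tau v}F\|_{-1/8}\quad\text{whenever }\tau\ge C_1M(A)^4 .
\end{equation}

Next, consider the $L^2$-valued function
\[
\lambda\mapsto e^{\lambda^2}\jp{D}^{-\lambda/4}\big(e^{-2\lambda\tau v}F\big),\qquad0\le\re\lambda\le1,
\]
where $\jp D$ is the Fourier multiplier $\jp\xi$. Since $v\ge0$ on $\supp F$, this function is bounded and continuous in the strip and holomorphic in its interior. For $\re\lambda=0$ its norm is at most $1$. Multiplication by $e^{-2it\tau v}$ translates the spectrum by $2t\tau$. So for $\lambda=1+it$ the norm is at most
\[
Ce^{-t^2}\jp{2t\tau}^{1/4}\cN(2\tau)\le C\tau\,\cN(2\tau).
\]
The three lines theorem at $\lambda=1/2$ gives $\|e^{-\tau v}F\|_{-1/8}\le C(\tau\cN(2\tau))^{1/2}$. With \eqref{o.1} this yields
\begin{equation}\label{o.2}
\cN(\tau)\le C\tau^2\,2^{-A/10}\cN(2\tau)^{1/2}\quad\text{whenever }\tau\ge C_1M(A)^4 .
\end{equation}

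Fix $i_0$ with $2^{i_0}\ge C_1M(0)^4$. For integers $i\ge i_0$ put
\[
A_i=\sup\{A\ge0:C_1M(A)^4\le2^i\},\qquad\gamma_i=-2^{-i}\log\cN(2^i)\ge0 .
\]
Since $\cN(2^i)>0$, inequality \eqref{o.2} shows that $A_i<\infty$ and
\[
\gamma_i\ge\gamma_{i+1}+\tfrac1{10}\,2^{-i}A_i-Ci\,2^{-i}.
\]
Summing over $i$, we find that $\sum2^{-i}A_i<\infty$. On the other hand, $M$ is non-decreasing and $M\ge1$, so
\[
\sum_{i\ge i_0}2^{-i}A_i=\int_0^\infty\ \sum_{i\ge i_0,\ 2^i\ge C_1M(A)^4}2^{-i}\,dA\ \ge\ c\int_0^\infty\frac{dA}{M(A)^4}=\infty .
\]
This contradiction proves Lemma~\ref{l.osg}.

\subsection{Proof of Lemma~\ref{l.slice}}

By Plancherel's theorem in $(a,h)$, the integral in the lemma is a constant multiple of
\[
\int|\widehat g(\xi_0,\zeta)|^2\,\Lambda(\xi_0,\zeta)\,d\xi_0\,d\zeta,\qquad
\Lambda(\xi_0,\zeta)=\big\|e^{i\xi_0z-(\beta+i\zeta)|z|^2}\big\|^2_{H^s(\R^2_z)} .
\]
Let $\rho=(\beta^2+\zeta^2)^{1/2}\ge1/2$. The Fourier transform of the Gaussian inside the norm has squared modulus $\pi^2\rho^{-2}\exp\big(-\beta|\xi-\xi_0|^2/(2\rho^2)\big)$. Hence
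\[
\Lambda(\xi_0,\zeta)=c\int_{\R^2}\jp{\xi_0+\rho\xi}^{2s}e^{-\beta|\xi|^2/2}\,d\xi .
\]
Restricting the integral to $|\xi|\le1$ gives $\Lambda\ge c(\rho+|\xi_0|)^{2s}$.

For the upper bound put $\xi_1=\xi_0/\rho$. Then
\[
\Lambda\le C\rho^{2s}\int_{\R^2}|\xi_1+\xi|^{2s}e^{-\beta|\xi|^2/2}\,d\xi\le C\rho^{2s}\jp{\xi_1}^{2s}\le C(\rho+|\xi_0|)^{2s}.
\]
The middle inequality is clear on the set where $|\xi_1+\xi|\ge\jp{\xi_1}/2$. On the complementary disc the singularity is integrable, and the Gaussian is at most $Ce^{-c|\xi_1|^2}$.

Since $\rho+|\xi_0|\asymp\jp{(\xi_0,\zeta)}$, Lemma~\ref{l.slice} is proved.

\end{document}
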